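\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\mh}{\hat m_h}

\begin{document}

\begin{center}
{\Large\bf A naturalness bound on the Higgs mass\\[5pt]
from supersymmetric physics beyond the MSSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
New physics at a scale $M$ can raise the lightest Higgs mass $m_h$ above its MSSM
value $\mh$ and so reduce the fine-tuning $\Delta$. The extent of this effect has been
estimated from parameter scans. We determine it analytically, at tree level in the heavy
fields. For any number of massive singlets, under two explicit conditions on their couplings,
we prove $m_h^2\le \mh^2/(1-\Delta/\Delta_M)$ for $\Delta<\Delta_M$, with $\Delta_M\sim M^2$
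given in closed form. This holds to all orders in $1/M$, for any $\tan\beta$ and any Higgs soft
masses. For a supersymmetric singlet sector with $\lambda\le0.7$ and $M=8$~TeV, a Higgs mass of
$125.2$~GeV needs $\Delta>180$ even if $\mh=121$~GeV. With all supersymmetric operators of
dimensions d=5 and d=6 present together, we find the minimum of $\Delta$ at fixed $m_h$, up to a
term that stays bounded as $M$ grows, and the point where it is attained. Finally, for
renormalisable heavy sectors under whose gauge group the $\mu$ term is invariant, the d=6
correction of order $\mu^2/M^2$ is never positive. At large $\tan\beta$ the increase of up to
$4$~GeV previously allowed for these operators ($M=8$~TeV) is then reduced to $0.07$~GeV.
\end{abstract}

\section{Naturalness and the Higgs mass beyond MSSM.}

The LHC has fixed the Higgs mass at about $125.2$~GeV and has found no superpartners. In the
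MSSM this mass needs large stop corrections, which make the electroweak (EW) scale very
sensitive to the input parameters. The sensitivity is measured by the fine-tuning $\Delta$ of
\cite{BG}. Cassel and Ghilencea \cite{CG} found that in the constrained MSSM (CMSSM) $\Delta$ is
smallest near $m_h=114$~GeV, and that it reaches $100$ at $121$~GeV and $1000$ at $126$~GeV. The
measured mass thus gives weight to their second question: how large can $m_h$ be, at a given
$\Delta$, if there is new physics at a scale $M$ of several TeV?

Their answer used effective operators \cite{DST,ADGT}. A scan with the d=5 operator gave
$\Delta<10$ for $m_h$ up to $130$~GeV \cite{CG,CGR}. The supersymmetric part of one d=6 operator
was found to shift $m_h$ by up to $4$~GeV, for $M=8$~TeV and CMSSM points with $\Delta<100$. In
the latter case the new value of $\Delta$ was not computed, because the running of the soft terms
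depends on the unknown heavy states. Other surveys of these operators \cite{CKPZ,BD}, and of the
fine-tuning in models with a massive singlet \cite{RS,HLZ}, also rely on scans. The analytical
results include upper bounds on $m_h$ that do not depend on $M$ \cite{EQ}, expansions of $m_h$ in
$1/M$ \cite{DST,ADGT,CKPZ,DKOP}, and a lower bound on $\Delta$ from the Higgs couplings
\cite{GHMS}. To our knowledge, the least $\Delta$ compatible with given $m_h$ and $M$ has not been
obtained.

The idea used below is the following. Supersymmetric corrections to the quartic Higgs coupling
are functions of $\mu/M$, so a given increase of $m_h$ needs a minimal $|\mu|$. It is familiar
that $\mu$ alone brings a tuning of about $2\mu^2/m_h^2$ \cite{KN}, and this does not involve the
running of the soft masses. We turn these two remarks into inequalities that include Higgs mixing
and the $\mu$ dependence of the new couplings, and we show that they are sharp.

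We assume CP conservation and take real neutral fields $h_1=\sqrt\rho\cos\beta$,
$h_2=\sqrt\rho\sin\beta$, with $H_1\cdot H_2=h_1h_2$ and $\rho=v^2=(174~{\rm GeV})^2$ in the
vacuum. We write $s=\sin2\beta$, which may have either sign. With the heavy fields set to their
minimum at fixed $h_{1,2}$, the potential is $V=V_0+U$, where
\be
V_0=m_1^2h_1^2+m_2^2h_2^2-2m_3^2\,h_1h_2+\frac{g^2+g'^2}{8}\,(h_1^2-h_2^2)^2+V_{\rm loop}.
\label{V0}
\ee
The term $U$ contains $\mu^2\rho$ and all tree-level effects of the heavy fields, and
$V_{\rm loop}$ is the MSSM radiative correction. As in \cite{CGR}, we do not differentiate
$V_{\rm loop}$ with respect to $\mu$, and we neglect loops of heavy fields. Masses are read from
the potential. All statements below refer to this framework. The only property of $V_0$ needed for
the bounds is its radial curvature in the vacuum,
\be
2\rho\,\partial_\rho^2V_0\le m_Z^2\cos^22\beta+\delta=\mh^2-m_Z^2s^2,
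\qquad \mh^2\equiv m_Z^2+\delta .
\label{hat}
\ee
Here $\delta\ge0$ is any upper bound on the loop correction. So $\mh$ is the mass that the same
correction would give in the MSSM, in the decoupling limit at large $\tan\beta$. We treat it as an
input.

The fine-tuning is
\be
\Delta=\max_p|\Delta_p|,\qquad \Delta_p=\frac{\partial\ln v^2}{\partial\ln p}.
\ee
Our lower bounds use only $p=\mu^2$, varied at fixed soft terms, so they hold whatever other
parameters are included.\footnote{In the CMSSM the inputs are $\mu_0$ and $B_0$, with
$\mu\propto\mu_0$, $m_3^2=B\mu$, and $B-B_0$ independent of both. Then
$\Delta_{\mu^2}=\Delta_{\mu_0^2}-(B/B_0)\Delta_{B_0^2}$. For this choice of inputs our lower
bounds on $\Delta$ are to be multiplied by $|B_0|/(|B|+|B_0|)$.}

Let $G$ be the inverse of the $2\times2$ matrix $\frac12\partial^2V/\partial h_i\partial h_j$ at a
strict local minimum. Let $e=(\cos\beta,\sin\beta)$ and $n=(-\sin\beta,\cos\beta)$, and write
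$G_{ee}=e^TGe$, $G_{en}=e^TGn$. With $V_p=p\,\partial V/\partial p$, differentiating the minimum
conditions gives $\partial h/\partial\ln p=-\frac12G\,\nabla V_p$. Therefore
\be
\Delta_p=-2\,G_{ee}\,\partial_\rho V_p-\frac{G_{en}}{v^2}\,\partial_\beta V_p .
\label{master}
\ee
Equivalent formulae appear in \cite{CGR,GHMS}.

We also need the radial mass $m_r^2=e^TG^{-1}e=2\rho\,\partial_\rho^2V$. Let $m_h$ be the lightest
CP-even scalar mass. For canonically normalised fields, $G$ is the doublet block of the inverse of
the full mass matrix, so $0<G\le1/m_h^2$. The Cauchy--Schwarz inequality gives $G_{ee}m_r^2\ge1$.
The $ee$ entry of $G^2\le G/m_h^2$ gives $G_{en}^2\le G_{ee}(1/m_h^2-G_{ee})$. Hence
\be
m_h^2\le\frac1{G_{ee}}\le m_r^2,\qquad
|G_{en}|\le G_{ee}\,\frac{\sqrt{m_r^2-m_h^2}}{m_h}.
\label{G}
\ee
These relations control the Higgs mixing without any assumption on the mass of the second doublet.

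\section{$m_h$ versus fine-tuning with massive gauge singlets.}\label{sec2}

We begin with the origin of the d=5 operator considered in \cite{CG}, and allow any number of
singlets $S=(S_1,S_2,\dots)$ with soft terms:
\begin{align}
W&=(\mu+\lambda\cdot S)\,H_1\cdot H_2+\tfrac12S^T\cM S,\nonumber\\
V_{\rm soft}&\supset S^\dagger m_S^2S+\big(\tfrac12S^Tb_SS+a\cdot S\,H_1\cdot H_2+h.c.\big).
\label{singlets}
\end{align}
Terms linear in $S$ are taken to be removed by a shift of $S$. Cubic singlet couplings are
included in Section~\ref{sec3}. Define $\cA=\cM^2+m_S^2+b_S$ and $\xi=\cM\lambda+a$. Let $M^2>0$
be the smallest eigenvalue of $\cA$, and write $\lambda^2=\lambda\cdot\lambda$. For real fields the
potential in addition to $V_0$ is
\be
S^T\cA S+2\,\xi\cdot S\,h_1h_2+\lambda^2(h_1h_2)^2+(\mu+\lambda\cdot S)^2\rho .
\ee
We shift $S\to S-\cA^{-1}\xi\,h_1h_2$ and use
$\min_S[S^T\cA S+\rho\,(y+\lambda\cdot S)^2]=\rho y^2/(1+\rho\,\lambda^T\cA^{-1}\lambda)$.
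The result, with no expansion in $1/M$, is
\be
U=\epsilon\,(h_1h_2)^2+\frac{\rho\,(\mu+z\,h_1h_2)^2}{w},\qquad w=1+\alpha\rho,
\label{U}
\ee
where
\be
\alpha=\lambda^T\cA^{-1}\lambda,\qquad z=-\lambda^T\cA^{-1}\xi,\qquad
\epsilon=\lambda^2-\xi^T\cA^{-1}\xi .
\ee
For a supersymmetric singlet sector $\epsilon=0$, and $z$ and $\alpha$ are the coefficients of the
d=5 and d=6 operators. A non-zero $\epsilon$ plays the role of the soft d=5 operator. The definition
of $M$ and the Cauchy--Schwarz inequality give
\be
\alpha\le\lambda^2/M^2,\qquad z^2\le\alpha\,(\lambda^2-\epsilon).
\label{CS}
\ee

It is convenient to introduce
\be
N=\lambda^2v^2-m_Z^2,\qquad \bar m^2=m_Z^2-\epsilon v^2,\qquad w_M=1+\frac{\lambda^2v^2}{M^2}.
\ee
With $k=zs/2$ one has $\mu+k\rho=\mu-k/\alpha+kw/\alpha$, from which
\be
\partial_\rho^2\,\frac{\rho\,(\mu+k\rho)^2}{w}=\frac{2k^2}{\alpha}
-\frac{2\,(\alpha\mu-k)^2}{\alpha\,w^3}.
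\ee
Together with (\ref{hat}) and (\ref{CS}) this gives
\be
m_r^2-\mh^2\le\nu s^2-\frac{v^2}{\alpha w^3}\,(2\alpha\mu-zs)^2,\qquad
\nu\equiv\frac{v^2z^2}{\alpha}-\bar m^2\le N .
\label{mr}
\ee
If $N\le0$, that is $\lambda\le m_Z/v\approx0.52$, then $m_h\le\mh$, as is known \cite{EQ}. From
now on suppose that $m_h>\mh$, so that $0<\nu\le N$. We impose two conditions:
\be
E_M\equiv\bar m^2-(w_M^3-1)N>0,\qquad N\le(1+1/w_M)^2\,m_h^2 .
\label{cond}
\ee
The first says that the singlets are heavy and that their soft terms do not dominate. The second
is, for heavy singlets and the measured $m_h$, roughly $\lambda\le1.5$. Both hold for $\epsilon=0$,
$\lambda^2\le2$, $M\ge2$~TeV and $m_h=125.2$~GeV.

We first show that $\mu$ cannot be small. Put $E=\bar m^2-(w^3-1)\nu$. Since $w\le w_M$, we have
$E\ge E_M>0$. Expanding the square in (\ref{mr}),
\be
m_r^2-\mh^2\le\frac{1}{w^3}\,\big(-Es^2+4v^2\mu zs-4v^2\alpha\mu^2\big).
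\label{mr2}
\ee
The left side is positive by (\ref{G}), so $\mu zs>0$. We maximise the right side over $s$ and use
$v^2z^2/\alpha-E=w^3\nu$. This yields
\be
m_r^2-\mh^2\le\frac{4v^2\alpha\nu}{E}\,\mu^2\le\frac{4\lambda^2v^2N}{E_M}\,\frac{\mu^2}{M^2}.
\label{mumin}
\ee

Next we bound the sensitivity to $\mu$. From (\ref{U}), $V_{\mu^2}=\mu\rho\,(\mu+k\rho)/w$, and
(\ref{master}) becomes
\be
-\Delta_{\mu^2}=\frac{2\mu^2}{w^2}\,G_{ee}
+\frac{\mu z v^2}{w}\Big[\Big(1+\frac1w\Big)s\,G_{ee}+\cos2\beta\;G_{en}\Big].
\label{dmu}
\ee
Only the mixing term $G_{en}$ could reduce the tuning. However, (\ref{mr}) gives
$m_r^2-m_h^2\le Ns^2$. By (\ref{G}) and the second condition in (\ref{cond}),
\be
|G_{en}|\le\frac{\sqrt N}{m_h}\,|s|\,G_{ee}\le\Big(1+\frac1w\Big)|s|\,G_{ee}.
\ee
Since $\mu zs>0$, the second term of (\ref{dmu}) is then non-negative, and
$\Delta\ge2\mu^2/(w_M^2m_r^2)$. We insert the lower bound on $\mu^2$ from (\ref{mumin}) and use
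$1-\mh^2/m_r^2\ge1-\mh^2/m_h^2$. This proves our first result. Under conditions (\ref{cond}), at
every strict local minimum with $m_h>\mh$,
\be
\boxed{\;\Delta\ \ge\ \Delta_M\Big(1-\frac{\mh^2}{m_h^2}\Big),\qquad
\Delta_M=\frac{M^2\,\big[\bar m^2-(w_M^3-1)N\big]}{2\,w_M^2\,\lambda^2v^2\,N}\;}
\label{main1}
\ee
Equivalently, $m_h^2\le\mh^2/(1-\Delta/\Delta_M)$ whenever $\Delta<\Delta_M$. The bound does not
depend on $\tan\beta$, on the Higgs soft masses or on the number of singlets. For $\epsilon=0$ and
large $M$,
\be
\Delta_M=\frac{M^2m_Z^2}{2\lambda^2v^2\,(\lambda^2v^2-m_Z^2)}+\cO(1),
\label{DM}
\ee
and we show in Section~\ref{sec31} that this coefficient of $M^2$ cannot be improved.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$\lambda$ & $M=2$ TeV & $M=4$ TeV & $M=8$ TeV & $\tan\beta_*$ & $\mu_*/M$\\
\hline\hline
$0.7$ & $28$ & $117$ & $469$ & $1.8$ & $0.24$\\
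$1$ & $3.9$ & $16$ & $68$ & $2.6$ & $0.092$\\
$\sqrt2$ & $0.6$ & $3.3$ & $14$ & $2.9$ & $0.042$\\
\hline
\end{tabular}
\end{center}
\caption{\small The lower bound (\ref{main1}) on $\Delta$, rounded down, for $m_h=125.2$~GeV,
$\mh=114$~GeV and $\epsilon=0$. The last two columns locate the least tuned point at large $M$,
from eq.~(\ref{star}).}
\label{tab}
\end{table}

Table~\ref{tab} lists values of (\ref{main1}), with $\mh$ set for illustration to the least tuned
CMSSM mass of \cite{CG}. The normalisation of the d=5 operator used there, $\zeta_{10}=1/M$,
corresponds to $\lambda^2=2$. A coupling that stays perturbative up to the unification scale obeys
$\lambda\lesssim0.7$ \cite{DKOP}, and then the bound is much stronger. For $\lambda\le0.7$,
$\epsilon=0$ and $M=8$~TeV one has $\Delta_M>2740$. Even with $\mh=121$~GeV, the requirement
$\Delta<100$ gives $m_h<123.3$~GeV, and the measured mass needs $\Delta>180$. Conversely, for these
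couplings and this $\mh$, the measured mass and $\Delta<100$ require a singlet lighter than $6$~TeV.

Some restriction on the soft terms is necessary. If $\bar m^2<0$ they raise $m_h$ already at
$\mu=0$. This is the non-decoupling regime of \cite{GHMS,HPR}, in which the tree-level tuning does
not grow with the singlet mass.

\section{The impact of a general heavy sector on $\Delta$ and $m_h$.}\label{sec3}

We now allow triplets, extra doublets, massive gauge bosons and self-couplings of the heavy fields,
and consider their supersymmetric effects. We work to leading order in $v/M$, for any $|\mu|\le M$.
The symbol $\cO(\cdot)$ refers to $M\to\infty$ at fixed $v$, $m_h$, $\mh$ and fixed dimensionless
couplings. In the bounds it is uniform in $\mu$, $\beta$ and the Higgs soft masses.

\subsection{The case of d=5 and d=6 operators together and the minimal $\Delta$.}\label{sec31}

The supersymmetric operators that affect the quartic couplings are
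\begin{align}
W&=\mu\,H_1\cdot H_2+\tfrac12\,z\,(H_1\cdot H_2)^2,\nonumber\\
K&=|H_1|^2+|H_2|^2+\alpha_1|H_1|^4+\alpha_2|H_2|^4+\alpha_3|H_1|^2|H_2|^2
+\alpha_4|H_1\cdot H_2|^2\nonumber\\
&\quad+\big[(\alpha_5|H_1|^2+\alpha_6|H_2|^2)\,H_1\cdot H_2+h.c.\big].
\label{eft}
\end{align}
Up to the sign convention for $H_1\cdot H_2$, the notation of \cite{CG} is $z=2\zeta_{10}=\cO(1/M)$
and $\alpha_j=\alpha_{j0}=\cO(1/M^2)$. The operator with gauge field strengths changes the
potential only at order $\rho^3/M^2$, and those with extra derivatives are redundant
\cite{CG,ADGT}. Expanding $W_iK^{i\bar j}\overline W_{\bar j}$ one finds, in agreement with the
quartic couplings of \cite{CKPZ},
\be
U=\mu^2\rho+\rho^2\big[\mu zs-\mu^2c(\beta)\big]+\cO(\rho^3/M^2),
\label{U2}
\ee
\be
c(\beta)=\alpha+\gamma s^2+s\,\big[\alpha_5(1+\sin^2\beta)+\alpha_6(1+\cos^2\beta)\big],
\qquad \alpha=\alpha_3+\alpha_4,\quad\gamma=\alpha_1+\alpha_2 .
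\ee
For the moment the coefficients may have any sign.

The kinetic terms of $h_{1,2}$ are canonical up to $\cO(v^2/M^2)$. The variational principle then
gives $G\le[1+\cO(v^2/M^2)]/m_h^2$, and $G_{ee}\ge1/m_r^2$ as before. From (\ref{U2}),
$\partial_\rho V_{\mu^2}=\mu^2+\cO(v^2)$ and $\partial_\beta V_{\mu^2}=\cO(v^4)$. Therefore
\be
|\Delta_{\mu^2}|=2\mu^2G_{ee}+\cO(1)\ \ge\ \frac{2\mu^2}{m_r^2}-\cO(1).
\label{dmu2}
\ee
Also, for some $\eta=\cO(v^4/M^2)$, we have $m_h^2-\eta\le m_r^2\le\Phi_\beta(|\mu|)+\eta$, where
\be
\Phi_\beta(x)=\mh^2-m_Z^2s^2+4v^2\big[x\,|zs|-x^2c(\beta)\big].
\label{Phi}
\ee
Let $\Phi(x)=\max_\beta\Phi_\beta(x)$, so that $\Phi(0)=\mh^2$. Define $\mu_*(m^2)$ as the smallest
$x\ge0$ with $\Phi(x)\ge m^2$.

It might seem that one could lower (\ref{dmu2}) by taking a larger $m_r$ and bringing $m_h$ down
by mixing. A scaling argument excludes this. For $0\le t\le1$,
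\be
\Phi_\beta(tx)-t^2\Phi_\beta(x)=(1-t^2)(\mh^2-m_Z^2s^2)+4v^2\,t(1-t)\,x\,|zs|\ \ge\ 0 .
\ee
Choose $t^2=(m_h^2-\eta)/m_r^2$. Then $\Phi_\beta(t|\mu|)\ge t^2(m_r^2-\eta)\ge m_h^2-2\eta$, which
means that $t|\mu|\ge\mu_*(m_h^2-2\eta)$. Substituting in (\ref{dmu2}),
\be
\Delta\ \ge\ \frac{2}{m_h^2}\,\big[\mu_*(m_h^2-2\eta)\big]^2-\cO(1).
\label{lower}
\ee
Let $m_h>\mh$ and $\mu_*\equiv\mu_*(m_h^2)$. Assume that $\mu_*<M$ and that $\Phi$ crosses $m_h^2$
there with non-zero slope. The ratio $\mu_*/M$ does not depend on $M$, and the shift by $2\eta$
changes it by $\cO(v^2/M^2)$. The right side of (\ref{lower}) is thus $2\mu_*^2/m_h^2-\cO(1)$.

This value is attained. Let $\beta_*$ maximise $\Phi_\beta(\mu_*)$, and take a quartic
$V_{\rm loop}$ for which (\ref{hat}) is an equality at $\beta_*$. Take $|\mu|$ close to $\mu_*$,
with $\mu zs\ge0$. Two combinations of the three soft masses are fixed by requiring a stationary
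point at $(v,\beta_*)$. We use the third to give the second doublet a mass $|\mu|$. Up to $\cO(v^2)$
this means
\be
m_1^2=-\mu^2\cos^2\beta_*,\qquad m_2^2=-\mu^2\sin^2\beta_*,\qquad m_3^2=\tfrac12\mu^2\sin2\beta_* .
\ee
The CP-odd and charged masses squared are $\mu^2+\cO(v^2)$, so this is a local minimum. The
off-diagonal CP-even entry in the basis $(e,n)$ is $\cO(v^2)$. Hence $G_{en}=\cO(1/M^2)$, and the
lightest mass squared is $\Phi_{\beta_*}(|\mu|)+\cO(v^4/M^2)$. A shift of $|\mu|$ by $\cO(v^2/M)$
makes it equal to the prescribed $m_h^2$. Eq.~(\ref{master}) now gives
\be
\big(\Delta_{\mu^2},\,\Delta_{m_1^2},\,\Delta_{m_2^2},\,\Delta_{m_3^2}\big)
=\frac{2\mu_*^2}{m_h^2}\,\big(-1,\ \cos^4\beta_*,\ \sin^4\beta_*,\ \tfrac12\sin^22\beta_*\big)+\cO(1),
\ee
and the sensitivities to $z$ and $\alpha_j$ are $\cO(1)$. We have obtained our second result. With
$\mu^2$, $m_{1,2,3}^2$ and the operator coefficients as parameters, the least fine-tuning at
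given $m_h$ is
\be
\boxed{\;\Delta_{\min}=\frac{2\mu_*^2}{m_h^2}+\cO(1)\;}
\label{main2}
\ee
If further parameters are counted, such as the stop and gluino masses, (\ref{main2}) remains a lower
bound.

The value of $\mu_*$ is explicit when $\alpha_5=\alpha_6=0$ and $\alpha,\gamma\ge0$, which is the
case selected in Section~\ref{sec32}. Put $Y=4v^2x^2$ and $\sigma=m_h^2-\mh^2$. Maximising
(\ref{Phi}) over all real $s$ gives $\Phi-\mh^2\le v^2z^2Y/(m_Z^2+\gamma Y)-\alpha Y$, with equality
if the maximum has $|s|\le1$. The right side equals $\sigma$ when
\be
\alpha\gamma\,Y^2-AY+\sigma m_Z^2=0,\qquad A=v^2z^2-\alpha m_Z^2-\gamma\sigma .
\ee
A positive root requires $v|z|\ge m_Z\sqrt\alpha+\sqrt{\gamma\sigma}$. If this fails, the given
$m_h$ cannot be reached at large $M$ for any $\Delta$. If it holds strictly, the smallest positive
root $Y_*$ is simple, and
\be
\Delta_{\min}=\frac{m_Z^2\,(1-\mh^2/m_h^2)}{v^2\big[A+\sqrt{A^2-4\alpha\gamma\,\sigma m_Z^2}\,\big]}
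+\cO(1),\qquad \sin^22\beta_*=\frac{\sigma+\alpha Y_*}{m_Z^2+\gamma Y_*}.
\label{closed}
\ee
This needs the last ratio to be below one. Otherwise the formula for $\Delta_{\min}$ is still a
lower bound.

Minimal tuning therefore predicts $\tan\beta$ from the Higgs mass, independently of the overall
scale $M$. For one supersymmetric singlet, $|z|=\lambda^2/M$, $\alpha=\lambda^2/M^2$ and $\gamma=0$,
so that
\be
\sin^22\beta_*=\frac{\sigma\,\lambda^2v^2}{m_Z^2\,N},\qquad
\frac{\mu_*^2}{M^2}=\frac{\sigma\,m_Z^2}{4\lambda^2v^2N}.
\label{star}
\ee
In this case (\ref{closed}) coincides with (\ref{main1}) and (\ref{DM}). The exact bound of
Section~\ref{sec2} is thus sharp up to $\cO(1)$ whenever $\sin^22\beta_*<1$, as in all rows of
Table~\ref{tab}. For the d=5 operator alone, $\sin^22\beta_*=\sigma/m_Z^2$, and the largest gain in
$m_h^2$ is $4v^4\mu^2z^2/m_Z^2$. With the value $\mu z=0.07$ used in \cite{CG} this is
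$(46.5~{\rm GeV})^2$, so a mass of $130$~GeV needs $\mh>121$~GeV.

\subsection{The signs of the d=6 operators and their correction to $m_h$.}\label{sec32}

In \cite{CG,CKPZ} the coefficients $\alpha_j$ were varied independently, with either sign. We now
derive the restrictions that a renormalisable origin places on them. Consider an $N=1$ gauge theory
whose group contains that of the Standard Model (SM), with the following properties.
\begin{itemize}
\item[(i)] At $H_{1,2}=0$ the heavy fields have a supersymmetric vacuum $\phi_0$ that leaves only the
SM group unbroken. Their fluctuations $\phi$ are eaten or have masses of at least $M$, and have no
bilinear mixing with $H_{1,2}$. All their mass parameters scale with $M$.
\item[(ii)] The components of $H=(H_1,H_2)$ form a representation of the full gauge group, and
$H_1\cdot H_2$ is invariant under it.
\item[(iii)] The soft terms do not involve the heavy fields.
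\end{itemize}
This allows any number of singlets, doublets and triplets, together with extra U(1) or SU(2) factors
that permit the $\mu$ term. The superpotential is
\be
W=\mu\,H_1\cdot H_2+\tfrac12\phi^T\cM\phi+\phi\cdot Q(H)+W_3 ,
\ee
where $Q$ is quadratic and $W_3$ contains the cubic terms with at least two factors of $\phi$.

Let $T_x$ be the broken generators. Gauge invariance of $W$, at order $\phi$ and at order $H^2$,
gives $\cM\,T_x\phi_0=0$ and, by (ii), $(T_x\phi_0)\cdot Q=0$. So the eaten multiplets appear
neither in $\cM$ nor in $\phi\cdot Q$. In unitary gauge the Hessian in $\phi$ at $H=0$ is positive
and independent of $\mu$. The implicit function theorem gives a unique nearby minimum
$\phi(H)=\cO(H^2/M)$, smooth in $H/M$ and $\mu/M$. The resulting potential is even in $H$, by
invariance under the centre of SU(2)$_L$. Its quartic term follows by counting $\phi$ as second
order in $H$, and the remainder is $\cO(\rho^3/M^2)$.

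At quartic order the real partner of each eaten field appears only in the corresponding broken
D-term, which it sets to zero. The unbroken D-terms are those in $V_0$, and $W_3$ does not
contribute. What is left, with $\phi$ restricted to the fields that are not eaten, is
\be
|\cM\phi+Q|^2+2\,{\rm Re}\,(\phi\cdot P),\qquad
P=\sum_i\overline{\partial_i(\mu H_1\cdot H_2)}\;\partial_iQ .
\ee
Minimising over the variable $\cM\phi+Q$ gives the quartic term of $U$,
\be
U_4=-2\,{\rm Re}\,\big(P^T\cM^{-1}Q\big)-|\cM^{-1}P|^2 .
\label{U4}
\ee
The first term is linear in $\mu$. The second is quadratic in $\mu$ and never positive.

For neutral fields the components of $Q$ are of three types. Singlets and triplets of zero
hypercharge have $Q=\lambda h_1h_2$ and $P=\mu\lambda\rho$, with mass matrix $\cM_0$. Triplets of
hypercharge $\pm1$ have $Q=\kappa_1h_1^2$ or $\kappa_2h_2^2$, and $P=2\mu\kappa_{1,2}h_1h_2$. They
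are paired by a mass matrix $\cM_T$. Here $\lambda$ and $\kappa_{1,2}$ are vectors of couplings.
Then (\ref{U4}) has the form (\ref{U2}), with $\alpha_5=\alpha_6=0$ and
\be
z=-\lambda^T\cM_0^{-1}\lambda-2\kappa_1^T\cM_T^{-1}\kappa_2,\qquad
\alpha=|\cM_0^{-1}\lambda|^2,\qquad
\gamma=|\kappa_1^T\cM_T^{-1}|^2+|\cM_T^{-1}\kappa_2|^2 .
\label{match}
\ee
Thus $\alpha,\gamma\ge0$, and a non-zero $z$ forces one of them to be positive. We arrive at our
third result: in every theory satisfying (i)--(iii),
\be
\boxed{\;m_h^2\le m_Z^2\cos^22\beta+\delta+4v^2\mu z\sin2\beta
-4v^2\mu^2(\alpha+\gamma\sin^22\beta)+\cO(v^4/M^2),\quad\alpha,\gamma\ge0\;}
\label{main3}
\ee
Only the d=5 operator can raise the Higgs mass at this order. Dropping $\alpha$ and $\gamma$ gives
$\Phi(x)\le\mh^2+4v^4z^2x^2/m_Z^2$, and (\ref{match}) gives
$|z|\le(\lambda^2+2|\kappa_1||\kappa_2|)/M$. For $m_h>\mh$, eq.~(\ref{lower}) then implies for the
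whole class
\be
\Delta\ \ge\ \frac{M^2m_Z^2}{2v^4\,(\lambda^2+2|\kappa_1||\kappa_2|)^2}
\Big(1-\frac{\mh^2}{m_h^2}\Big)-\cO(1).
\label{all}
\ee
For a given model the sharp value is (\ref{closed}), evaluated with (\ref{match}).

The sign of the $\mu^2$ term has a general reason. When $\mu$ is the coefficient of a gauge
invariant, the full potential is $V_a+\mu V_b+\mu^2\rho$, with $V_a$ and $V_b$ independent of $\mu$.
At a minimum in $\phi$ with positive Hessian ${\cal H}$,
\be
\partial_\mu^2\,(U-\mu^2\rho)=-(\partial_\phi V_b)^T{\cal H}^{-1}(\partial_\phi V_b)\le0 .
\ee
This concavity holds to all orders in $1/M$ and does not need (iii).

To compare with \cite{CG} we need the K\"ahler coefficients themselves. Integrating out the heavy
superfields gives the quartic K\"ahler term $|\cM^{-1}Q|^2-\sum_xk_x(H^\dagger T_xH)^2$, with
$k_x>0$ in a basis of vector mass eigenstates \cite{DST,CKPZ,BS}. The first part reproduces
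(\ref{match}). By (ii), the generators are Hermitian and preserve the symmetric form
$H_1\cdot H_2$, so they act on $H$ through ${\rm su}(2)_L\oplus{\rm su}(2)_R$. On neutral fields
only the two diagonal generators contribute, and the second part becomes
$-k_V(|h_1|^2-|h_2|^2)^2$ with $k_V\ge0$. It adds $2k_V\cos^22\beta\ge0$ to
$c(\beta)$.\footnote{This term is absent from (\ref{U4}). Together with the accompanying terms
proportional to $m_{1,2}^2$, it is the change of the quadratic potential under
$h_{1,2}\to h_{1,2}[1\mp k_V(h_1^2-h_2^2)]$, so it is removed by a field redefinition.} Hence
$c(\beta)\ge0$ for all $\beta$, and in particular $\alpha_3+\alpha_4\ge0$.

At large $\tan\beta$ the supersymmetric d=6 correction is \cite{CG,ADGT}, in our normalisation
of $v$,
\be
\delta m_h^2=-4v^2\big[(\alpha_3+\alpha_4)\,\mu^2-\alpha_2\,m_Z^2\big].
\ee
An increase of about $4$~GeV needs $\alpha_3+\alpha_4\approx-1/(8~{\rm TeV})^2$ and $\mu$ near
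$650$~GeV. This sign is excluded for the class (i)--(iii). What remains is
$\delta m_h^2\le4v^2\alpha_2m_Z^2$. For $\alpha_2\le1/(8~{\rm TeV})^2$ and $m_h\ge114$~GeV this
gives $\delta m_h\le0.07$~GeV, for all the operators together and for any $\mu$.

The sign of heavy-field effects on the K\"ahler curvature was studied in \cite{BS}, for the sGoldstino
mass. There chiral multiplets lower the mass and vector multiplets raise it. In the Higgs sector,
invariance of the $\mu$ term prevents the vectors from doing so.

\subsubsection{A $\mu$ term charged under the new gauge group.}

Condition (ii) cannot be dropped, as a U(1)$'$ model of the type studied in \cite{BLLS} shows. Give
$H_2$, $H_1$, $S$ and $\bar S$ the charges $q$, $1-q$, $-1$ and $1$, and take
\be
W=y\,S\,H_1\cdot H_2+y'X\,(S\bar S-u^2),\qquad\mu=yu .
\ee
Along $h_1=0$, to lowest order in $y^2$, the heavy F- and D-terms vanish. Then $S\bar S=u^2$ and
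$S^2-\bar S^2=q\rho$, so $S^2=u^2+q\rho/2+\dots$ and
\be
U=y^2S^2\rho=\mu^2\rho+\frac{q\,\mu^2}{2u^2}\,\rho^2+\dots
\ee
For $q>0$ this raises $m_h$ at large $\tan\beta$, as a negative $\alpha$ does. The result
(\ref{main2}) covers this sign too. If $\alpha<0$ is the only non-zero coefficient in (\ref{U2}), it
gives $\Delta_{\min}=(1-\mh^2/m_h^2)/(2v^2|\alpha|)+\cO(1)$, which again grows as $M^2$.

\section{Conclusions}

We have determined how far supersymmetric physics at a scale $M$ can raise the Higgs mass at a given
fine-tuning. For massive singlets the answer is the inequality (\ref{main1}), valid to all orders in
$1/M$. For the supersymmetric d=5 and d=6 operators taken together it is the minimum (\ref{main2}),
with the closed form (\ref{closed}). These results replace the scans and single-operator estimates of
\cite{CG} by bounds that hold over the whole parameter space and are attained at large $M$. At any
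fixed $m_h>\mh$ the minimal tuning grows as $M^2$, with a known coefficient, and the least tuned point
has a definite $\tan\beta$.

We have also shown that the d=6 correction of order $\mu^2/M^2$ cannot be positive for a
renormalisable heavy sector with a gauge-invariant $\mu$ term. In this class the increase of several
GeV from supersymmetric d=6 operators is not available. An increase must come from the d=5 operator,
which is always accompanied by a d=6 operator that opposes it.

The results are at tree level in the heavy fields and assume CP conservation. They take the MSSM loop
correction as an input, so they do not revise the CMSSM or dark matter analysis of \cite{CG}. The
bounds hold at every strict local minimum. We have not shown that the points which saturate them are
global minima, and this requirement \cite{BDH} could only increase $\Delta_{\min}$. The same is true
of collider limits and of the sensitivity to the stop and gluino masses. Heavy sectors dominated by
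supersymmetry breaking lie outside our bounds, and their tuning has to be assessed at loop level.

\begin{thebibliography}{99}\small
\bibitem{BG} J.~Ellis, K.~Enqvist, D.~V.~Nanopoulos, F.~Zwirner, Mod.\ Phys.\ Lett.\ A1 (1986) 57;
R.~Barbieri, G.~F.~Giudice, Nucl.\ Phys.\ B306 (1988) 63.
\bibitem{CG} S.~Cassel, D.~M.~Ghilencea, ``A review of naturalness and dark matter prediction for the
Higgs mass in MSSM and beyond'', arXiv:1103.4793.
\bibitem{DST} M.~Dine, N.~Seiberg, S.~Thomas, Phys.\ Rev.\ D76 (2007) 095004, arXiv:0707.0005;
see also A.~Brignole, J.~A.~Casas, J.~R.~Espinosa, I.~Navarro, hep-ph/0301121.
\bibitem{ADGT} I.~Antoniadis, E.~Dudas, D.~M.~Ghilencea, P.~Tziveloglou, arXiv:0910.1100.
\bibitem{CGR} S.~Cassel, D.~M.~Ghilencea, G.~G.~Ross, Nucl.\ Phys.\ B825 (2010) 203, arXiv:0903.1115.
\bibitem{CKPZ} M.~Carena, K.~Kong, E.~Pont\'on, J.~Zurita, Phys.\ Rev.\ D81 (2010) 015001,
arXiv:0909.5434.
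\bibitem{BD} F.~Boudjema, G.~Drieu La Rochelle, arXiv:1208.1952.
\bibitem{RS} G.~G.~Ross, K.~Schmidt-Hoberg, arXiv:1108.1284; G.~G.~Ross, K.~Schmidt-Hoberg, F.~Staub,
arXiv:1205.1509; A.~Kaminska, G.~G.~Ross, K.~Schmidt-Hoberg, arXiv:1308.4168.
\bibitem{HLZ} Z.~Heng, F.~Li, H.~Zhou, arXiv:2611.16191.
\bibitem{EQ} J.~R.~Espinosa, M.~Quir\'os, Phys.\ Lett.\ B279 (1992) 92; G.~L.~Kane, C.~Kolda,
J.~D.~Wells, Phys.\ Rev.\ Lett.\ 70 (1993) 2686.
\bibitem{DKOP} A.~Delgado, C.~Kolda, J.~P.~Olson, A.~de la Puente, Phys.\ Rev.\ Lett.\ 105 (2010)
091802, arXiv:1005.1282.
\bibitem{GHMS} T.~Gherghetta, B.~von Harling, A.~D.~Medina, M.~A.~Schmidt, arXiv:1401.8291.
\bibitem{KN} R.~Kitano, Y.~Nomura, hep-ph/0602096.
\bibitem{HPR} L.~J.~Hall, D.~Pinner, J.~T.~Ruderman, arXiv:1112.2703; X.~Lu, H.~Murayama,
J.~T.~Ruderman, K.~Tobioka, arXiv:1308.0792.
\bibitem{BS} L.~Brizi, C.~A.~Scrucca, arXiv:1009.0668.
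\bibitem{BLLS} V.~Barger, P.~Langacker, H.-S.~Lee, G.~Shaughnessy, hep-ph/0603247.
\bibitem{BDH} K.~Blum, C.~Delaunay, Y.~Hochberg, arXiv:0905.1701.
\end{thebibliography}

\end{document}
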